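# Quantum effects on the crossover from mean-field to Ising behavior near a liquid–vapor critical point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how quantum fluctuations affect the crossover from mean-field to Ising critical behavior in two three-dimensional model fluids with an attraction of large range $R$. Throughout the crossover region, on both sides of $T_c$, we prove that their equation of state coincides asymptotically with that of a classical Ising model, up to explicit scale factors. We also construct an effective temperature that absorbs the temperature dependence of the quantum effects and remains accurate arbitrarily close to $T_c$. Its curvature produces a widening of the kind proposed for $^3$He, as a correction of relative order $(T-T_c)/T_c$ with opposite signs above and below $T_c$.

---

The passage from mean-field to Ising behavior near a liquid–vapor critical point is governed by the ratio of the reduced temperature $t=(T-T_c)/T_c$ to the Ginzburg number $G$. Luijten and Meyer [1] compared data for Xe and $^3$He with crossover curves computed for medium-range Ising models [2]. The compressibility of $^3$He fell below these curves for $t\gtrsim0.005$, which they attributed to temperature-dependent quantum fluctuations. They anticipated an opposite effect below $T_c$ and left a quantitative theory open. Müser and Luijten [3] conjectured that the crossover in helium differs qualitatively from the classical one, and sought, without obtaining it, a temperature scale that would absorb the difference. Later measurements were fitted well by classical $\phi^4$ theory [4], and the quantum effects have been represented by an adjustable parameter [5]. The fitted amplitudes are too uncertain to settle the matter [6].

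The aim of this work is to answer these questions by proof, for model fluids in which the quantum effects need not be small. Our treatment differs from earlier ones in two respects. First, it is nonperturbative. Universality of the crossover among classical models has been derived order by order in an expansion around mean-field theory [7], and the classical Ising–Kac dynamics is known to converge to $\phi^4_3$ dynamics [8]. We compare a quantum and a classical model directly, without knowing the crossover function of either. Second, it covers the nonclassical regime in three dimensions. Previous rigorous work on the quantum Ising model established sharpness of the transition and mean-field exponents in high dimensions [9]. As in Ref. [10], we compare derivatives with respect to two parameters, but here their ratio is needed to high accuracy. The price is that our models are particle–hole symmetric and have large $R$. No theorem is claimed for continuum helium.

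We consider cells $x\in\mathbb Z^3$ coupled by an attraction $EJ_{x-x'}$. Let $j_x\propto e^{-|x|_1/R}$ be normalized to unit sum, and put

$$F=(1-c)\sum_{n\ge0}c^n j^{*(n+1)},\qquad 0\le c<1. \tag{1}$$

The kernel $J$ is $F$ with its diagonal entry removed, normalized again. The fluids have $c=0$. A nonzero $c$ multiplies the range by $(1-c)^{-1/2}$. We write $\eta=R^{-3}$, so that $J_x\le C\eta$.

*Model A* is the quantum lattice gas with occupation numbers $(1+\sigma^z_x)/2$ and Hamiltonian

$$-\tfrac E2\sum J_{x-x'}\sigma^z_x\sigma^z_{x'}-\mu\sum\sigma^z_x-\Omega\sum\sigma^x_x .$$

Its quantum parameter is $y=\Omega/T$.

*Model B* conserves the particle number. Each cell confines $n=0,1,2$ atoms, which obey the Schrödinger equation with any pair potential and statistics and have partition function $Z_n(T)$. Different cells interact through $-EJ_{x-x'}n_xn_{x'}$. We set $s=n-1$ and $y=(1+Z_1/2\sqrt{Z_2})^{-1}$, and assume $y\ge\frac12$. This holds, for example, for ideal spin-$\frac12$ fermions.

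In imaginary time $\tau\in[0,1)$, both models have the weight

$$\prod_x d\nu_y(s_x)\,\exp\sum_x\int d\tau\Big[\tfrac K2 s_x(\tau)(J*s)_x(\tau)+Hs_x(\tau)\Big]. \tag{2}$$

Here $K=E/T$, $H$ is the reduced chemical potential measured from the symmetry line, and $\nu_y$ is the law of an isolated cell. A bar denotes the time average. Under $\nu_y$, let $D(\tau)$ be the two-point function, $b=\int D$ the variance of $\bar s$, $\kappa$ its fourth cumulant, and $g=-\kappa/b^2$. We put $Z[h]=e^{W[h]}=\nu_y(e^{\int hs})$.

In model A, every even moment of $s$ has the form $\cosh(uy)/\cosh y$ with $|u|\le1$. For constant $h$ one has $Z=\cosh\sqrt{y^2+h^2}/\cosh y$, so that

$$b=\frac{\tanh y}{y},\qquad g=\frac3y\Big(\coth y-\frac{y}{\sinh^2y}\Big).$$

In model B, $s$ is constant in time and is the mean of two ferromagnetically coupled Ising spins. Every even moment equals $b=y$, and $g=3-1/y$. The following properties hold in both cases.

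- On $N$ equally spaced time slices, $s$ is built from the spins of a finite Ising ferromagnet.
- The even moments lie in $[0,1]$ and their $y$-derivatives are bounded by 1. Also $D\ge d$ for some $d>0$.
- $W'(h)\le bh-h^3/C$ for bounded constant $h\ge0$.
- As $y$ moves to $y_I$ (0 in A, 1 in B), $g$ rises monotonically to 2. At $y_I$ the cell is a single Ising spin. In model A, monotonicity follows from $g=6\,d(y\coth y)/d(y^2)$ and the concavity of $y\coth y$ in $y^2$.

The observables are $M=\langle s\rangle=(\rho-\rho_c)/\rho_c$, whose limit as $H\downarrow0$ gives the coexistence curve, and $\chi=K\lim_{H\downarrow0}M/H$. Above $T_c$, $\chi$ is the compressibility on the critical isochore, up to a constant factor. Let $K_c(y)$ be the threshold for coexistence. We fix $y_c=y(T_c)$ and choose $E$ so that $E/T_c=K_c(y_c)$.

The *frozen* fluid is defined by keeping $y=y_c$ at all temperatures. It is a classical system with temperature-independent cell weights, in which the mechanism of Refs. [1,3] is switched off. The effective reduced temperature $t^*$ is defined through the compressibility $b/T$ of an isolated cell:

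$$1+t^*=\frac{T/b(y(T))}{T_c/b(y_c)},\qquad \theta=\frac{dt^*}{dt}\Big|_{t=0}. \tag{3}$$

We assume that $t^*$ is smooth with $dt^*/dt>0$, which is automatic in model A.

**Theorem 1.** *Fix $t_1>0$. There are $C,t_0>0$ such that, for all large $R$, all $|t|\le t_0$ and all $0<H\le t_0$,*

$$\lambda_-M_{\rm fr}(t^*+\delta|t|,\lambda_-H)\le M(t,H)\le\lambda_+M_{\rm fr}(t^*-\delta|t|,\lambda_+H), \tag{4}$$

*where $\lambda_\pm=1\pm C|t|$ and $\delta=C(\eta+|t|+H^{2/3})$. For all $0<t\le t_1$,*

$$\chi_{\rm fr}\big((1+C\eta)t^*\big)\le\chi(t)\le\chi_{\rm fr}\big((1-C\eta)t^*\big). \tag{5}$$

The errors are relative to $t$, so these bounds remain informative as $t\to0$ at fixed $R$. For instance, if $\chi_{\rm fr}\simeq\Gamma t^{-\gamma}$, then $t^\gamma\chi$ stays within a factor $1+O(\eta)$ of $\theta^{-\gamma}\Gamma$ as $t\to0$.

The second result removes the quantum fluctuations altogether. Let $m=[2/g(y_c)]^{1/4}$. The subscript $I$ refers to the classical spin-$\frac12$ Ising model with $c=1-m^{-2}$, whose range is $m$ times that of the fluid. Its reduced temperature is measured from its own critical point.

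**Theorem 2.** *For every $x_0$ there is a sequence $\delta_R\to0$ such that, for $|t|\le x_0R^{-6}$,*

$$\lambda_-M_I(t_-,\lambda_-H)\le M(t,H)\le\lambda_+M_I(t_+,\lambda_+H), \tag{6}$$

*where $\lambda_\pm=m\sqrt{b(y_c)}\,(1\pm\delta_R)$ and $t_\pm=m^2\theta t\mp\delta_RR^{-6}$. Each inequality is asserted whenever its larger side is at most $R^{-2}$. For $t>0$, without this proviso,*

$$(1-\delta_R)\,m^2\chi_I(t_-)\le\chi(t)\le(1+\delta_R)\,m^2\chi_I(t_+), \tag{7}$$

*with $\chi_I=\infty$ at and below the Ising critical temperature.*

The crossover takes place at $t\sim R^{-6}$, where $M\sim R^{-3}$, well within the proviso. Any continuous crossover function of the Ising model in this limit is therefore also that of the quantum fluid. This applies to the coexistence curve, to the compressibility above $T_c$, and to the full equation of state. All Ginzburg numbers obey $G=G_I/(m^2\theta)$. With the accepted classical law $G\propto(\text{range})^{-6}$ [2,7], which the theorems do not use, this becomes

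$$G/G_{\rm cl}=(g/2)^2/\theta, \tag{8}$$

where $G_{\rm cl}$ belongs to the Ising model with the same range as the fluid.

We now turn to the proofs. We work with $H>0$ on a torus of even side $\ell$ with $N$ time slices. Errors that vanish as $N,\ell\to\infty$ at fixed $R$ and $H$ are absorbed in the stated errors. Constants are uniform for $K,y,c$ in compact sets, with $K$ bounded away from zero, and for $H\le1$.

We represent $H$ by a ghost spin $\sigma_g$, so that the system is a zero-field Ising ferromagnet. Odd observables are understood to be multiplied by $\sigma_g$. The local field is $h_x(\tau)=K(J*s)_x(\tau)+H\sigma_g$. A *form* is a nonnegative combination of spins whose only dependence on $H$ is through a nonnegative multiple of $H\sigma_g$. We write $\mathcal L[X]=\partial_H\langle X\rangle$ for the total derivative.

Besides Griffiths' inequalities [11], we use three known results. The first is Newman's inequality [12] for forms,

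$$\langle u_1\cdots u_{2k}\rangle\le\sum_{i>1}\langle u_1u_i\rangle\Big\langle\prod_{l\ne1,i}u_l\Big\rangle. \tag{9}$$

The second is the GHS inequality [11]. It makes $M$ concave in $H$ and gives $\partial_KM\le M\partial_HM$ [13]. Integration along straight lines in the $(K,H)$ plane yields, for $K\le K'$,

$$M(K',H)\le M\big(K,H+(K'-K)M(K',H)\big). \tag{10}$$

Comparison with zero coupling gives $M\le W'(KM+H)$. Using this, and also Eq. (10) with $K'>K_c$ and $H\downarrow0$, we obtain

$$M^2\le C\big[(Kb-1)_++H^{2/3}\big],\qquad \frac{K}{K_c-K}\le\chi\le\frac{Kb}{1-Kb}. \tag{11}$$

The bounds on $\chi$ hold for $K<K_c$ and $Kb<1$, respectively.

The third is the infrared bound [14]. For the reflection-positive coupling $Kj$ and any single-cell measure, the Fourier mode $k\ne0$ of $\bar s$ has variance at most $1/K(1-\hat j(k))$.

This bound extends to $c>0$ with another constant. Add independent Gaussian white noise of variance $c/K'$ to $s$, where $K'$ is a coupling constant, and couple the sums by $K'j$. Integrating out the noise gives $s$ the coupling $K'F/(1-c)$, whose diagonal can be compensated in the cell measure. The conditional mean of the sum is $(1-c\hat j)^{-1}\hat s$, so its variance dominates that of $\hat s$.

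Now $1-\hat j$ and $1-|\hat J|$ are at least $\min(1,R^2k^2)/C$, and $\sum J_x^2\le C\eta$. The zero mode is negligible because $\partial_HM\le1/H$. Splitting the $k$-integral at a small value of $R|k|$ gives

$$\big\langle(J^{*n}*\bar h)_0^2\big\rangle\le C\vartheta_n\eta+(KM+H)^2,\qquad \vartheta_0=1,\quad\vartheta_n\to0. \tag{12}$$

The main tool is a differentiated version of Eq. (9). For four spins, a sharper statement follows from the monotonicity of Ursell functions [15].

**Lemma 1.** *For any forms,*

$$0\le\mathcal L[u_1\cdots u_{2k}]\le4^k\sum_{i<i'}\mathcal L[u_iu_{i'}]\Big\langle\prod_{l\ne i,i'}u_l\Big\rangle. \tag{13}$$

*Proof.* Positivity is Griffiths' inequality. The explicit $H$-dependence of the forms is handled by Eq. (9) with $u_1=\sigma_g$. The rest of the derivative is a positive combination of covariances with products $\sigma_e\sigma_f$. It therefore suffices to show, for an even set $Y$, that

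$$\langle\sigma_e\sigma_f;\sigma_Y\rangle\le2^{|Y|}\sum_{\{v,v'\}\subset Y}\langle\sigma_e\sigma_f;\sigma_v\sigma_{v'}\rangle\langle\sigma_{Y\setminus\{v,v'\}}\rangle .$$

We may take all marked points distinct, since replacing each by a new spin attached through one bond multiplies both sides by the same factor.

Let $\omega_B$ be the weight of pairs of random currents with sources $B$ and $\emptyset$, divided by the squared partition function. Let $\mathcal C_e$ be the cluster of $e$ in their sum. The switching lemma and conditioning on a cluster [13] give

$$\langle\sigma_e\sigma_f;\sigma_Y\rangle=\omega_{Y\cup\{e,f\}}(f\notin\mathcal C_e),\qquad \omega_B(\mathcal C_e=\Sigma)=\omega_{B\cap\Sigma}(\mathcal C_e=\Sigma)\,\langle\sigma_{B\setminus\Sigma}\rangle_{\Sigma^c}.$$

Split the first expression according to the odd set $Y_1=Y\cap\mathcal C_e$. Outside $\mathcal C_e$, apply Eq. (9) to $\sigma_f$. In the factor not containing $f$, restore the deleted spins by Griffiths' inequality. The contribution of $Y_1$ is then at most

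$$\sum_{v'\in Y\setminus Y_1}\langle\sigma_{Y\setminus(Y_1\cup\{v'\})}\rangle\;\omega_{Y_1\cup\{e,f,v'\}}\big(Y_1\subset\mathcal C_e;\ f,v'\notin\mathcal C_e\big).$$

On this event, $\mathcal C_f$ avoids $Y_1\cup\{e\}$. Condition on $\mathcal C_f$ and repeat the argument for $\sigma_e$. This bounds the last weight by

$$\sum_{v\in Y_1}\langle\sigma_{Y_1\setminus\{v\}}\rangle\,\omega_{\{e,f,v,v'\}}(f\notin\mathcal C_e).$$

The product of the two ordinary correlations is at most $\langle\sigma_{Y\setminus\{v,v'\}}\rangle$, and each pair $\{v,v'\}$ arises at most $2^{|Y|}$ times. ∎

Let $\langle\cdot\rangle_a$ denote the average with cell $a$ removed. For $X$ not involving that cell, $\langle X\rangle=\langle XZ[h_a]\rangle_a/\langle Z[h_a]\rangle_a$, and the denominator is at least 1. Put $\varepsilon=\eta+M^2+H^2$.

**Lemma 2.** *We have*

$$\langle h_x(\tau)^2\rangle\le C\varepsilon,\qquad b(KM+H)\le(1+C\varepsilon)M,\qquad 1\le K_cb\le1+C\eta. \tag{14}$$

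*Proof.* Let $v$ be a form not involving cell $a$. The moment bounds and Eq. (9) give $\langle s_a(\tau)v\rangle\le\langle v\sinh\bar h_a\rangle_a\le C\langle v\bar h_a\rangle$. Take for $v$ the part of $h_0(\tau)$ outside $a$; the omitted part is $O(\eta)$. Summing against $KJ_a$ and using Eq. (12) with the Schwarz inequality gives $\langle h^2\rangle\le C(\varepsilon\langle h^2\rangle)^{1/2}+C\eta$. This proves the first bound.

Positivity of all terms gives $M\ge b\langle h_0\rangle_0/\langle Z\rangle_0$. Equation (9) gives $\langle Z\rangle_0\le1+C\varepsilon$ and $KM+H\le\langle h_0Z\rangle_0\le(1+C\varepsilon)\langle h_0\rangle_0$. This proves the second bound. Letting $H\downarrow0$ at $K<K_c$ shows that $Kb\le1+C\eta$. Finally, $K_cb\ge1$ by Eq. (11). ∎

From here on $\varepsilon$ is small. Given all other cells, the cumulants of $s_a$ are the functional derivatives $W^{(n)}[h_a]$. For a product $\Pi$ of local fields, the moment–cumulant relation gives the finite sum

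$$\langle s_a(\tau)\Pi\rangle=\sum_{n\ge0}\frac1{n!}\big\langle W^{(n+1)}[h_a](\tau,\cdot)\,\partial_a^n\Pi\big\rangle. \tag{15}$$

Each derivative $\partial_a=\delta/\delta s_a$ replaces a field by a coupling of size $O(\eta)$. We assign *weight* $\frac12$ to a field and weight 1 to such a coupling.

**Lemma 3.** *Let $Q$ be the maximum of $\mathcal L[uu']$ over the fields in $\Pi$ and the fields $h_a(\cdot)$. Expand Eq. (15) in powers of $h_a$. A term of weight $w$ contributes $O(\varepsilon^{w-1}Q)$ to $\mathcal L$. Omitting all terms of weight at least $w$ causes an error $O(\varepsilon^{w-1}Q)$. The same holds for the expansions of $\langle\partial_yW[h_a]\rangle$ and $\langle s_a(\tau)^2\rangle$.*

*Proof.* By Eqs. (9), (13) and (14), a term of weight at least $w$ and degree $2k$ has average $O(C^k\varepsilon^w)$ and derivative $O(C^k\varepsilon^{w-1}Q)$. For large $k$ we use that the fields are bounded. The same estimates hold with cell $a$ removed, with $Q$ replaced by the corresponding maximum $Q_a$.

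Let $X$ be the difference between the original observable and its truncated expansion. Write each field as its part outside $a$ plus $O(\eta)s_a$. Average $X$ over cell $a$ given the others, and multiply by $Z[h_a]$. The result is a power series with factorially decreasing coefficients. By Eq. (15), it contains only terms of weight at least $w$. Since $\langle Z\rangle_a\ge1$ and $\partial_H\langle Z\rangle_a=O(Q_a)$, we obtain $\mathcal L[X]=O(\varepsilon^{w-1}Q_a)$.

For forms outside $a$, the same estimates applied to $\langle uu'Z\rangle_a/\langle Z\rangle_a$ give $\mathcal L[uu']=\partial_H\langle uu'\rangle_a+O(\varepsilon Q_a)$. Removing the part of a field in cell $a$ only lowers $\mathcal L[uu']$. Hence $Q_a\le2Q$. ∎

Next we show that the nonzero Matsubara frequencies hardly respond to $H$. Put $P_x(\tau)=\mathcal L[h_x(\tau)h_0(0)]$. Let $S_x$ and $I_x$ be its maximum and minimum over $\tau$, and set $\Delta_x=S_x-I_x$ and $P=I_0$. Lemma 3 with $w=2$ gives

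$$P_x(\tau)=K(J*D*P_\cdot)_x(\tau)+p+O\big(\varepsilon[S_0+(J*S)_x]\big), \tag{16}$$

where $p=\partial_H(H\langle h\rangle)\ge0$.

**Lemma 4.** *Let $q=K(b-d)$, choose $q<r<\min(1,Kb)$, and put $w_x=\sum_{n\ge0}r^nJ^{*n}_x$. For small $\varepsilon$, we have $\sum_xw_xS_x\le CP$ and $\Delta_0\le C\varepsilon P$. The constants depend on the gaps between $q$, $r$ and $\min(1,Kb)$.*

*Proof.* The choice $r=Kb-Kd/2$ is admissible by Eq. (14). Since $D\ge d$, Eq. (16) implies

$$\Delta\le qJ*\Delta+C\varepsilon(S_0+J*S),\qquad I\ge KbJ*I-C\varepsilon(S_0+J*S). \tag{17}$$

Write $\{f\}=\sum_xw_xf_x$, so that $\{J*f\}=(\{f\}-f_0)/r$. The first inequality gives $(1-q/r)\{\Delta\}\le C\varepsilon\{S\}$. The second gives $(Kb/r-1)\{I\}\le CP+C\varepsilon\{S\}$. Adding these bounds yields $\{S\}\le CP$, and then $\Delta_0\le\{\Delta\}\le C\varepsilon P$. ∎

*Proof of Theorem 1.* Differentiating the pressure gives

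$$\partial_yM=\mathcal L\big[\partial_yW[h_0]\big],\qquad A\equiv(2K\partial_K+H\partial_H+1)M=\mathcal L\Big[\int s_0h_0\Big].$$

By Lemmas 3 and 4, these equal $\frac12b'P$ and $bP$, up to $O(\varepsilon P)$. Primes on $b,\kappa,g$ denote $y$-derivatives. Hence

$$\Big|\partial_yM-\frac{b'}{2b}A\Big|\le C\bar\varepsilon A,\qquad \bar\varepsilon=\eta+(Kb-1)_++H^{2/3}, \tag{18}$$

where we have used Eq. (11).

Move from $y(T)$ to $y_c$ along a curve $(\lambda^2K,\lambda H)$ with $d\ln\lambda=-(b'/2b)\,dy\pm C\bar\varepsilon|dy|$. By Eq. (18), $\lambda M$ increases for the upper sign and decreases for the lower one. By Gronwall's inequality, $\bar\varepsilon$ stays below a constant times its initial value. At the endpoint,

$$\lambda^2K=\frac{K_c(y_c)}{1+t^*}\,e^{O(\bar\varepsilon|t|)},\qquad\lambda=1+O(|t|).$$

Initially $Kb=K_c(y_c)b(y_c)/(1+t^*)$. Thus $(Kb-1)_+$ is $O(\eta+|t|)$, and it is $O(\eta)$ for $t>0$. This proves Eq. (4). For Eq. (5), multiply the monotonicity relation by $K/H$ and let $H\downarrow0$. The factor $\lambda^2K$ that appears is the coupling of the frozen fluid, so no amplitude factor remains. ∎

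For Theorem 2, the parameter $y$ must change by an amount of order 1, while the position of the critical point is tracked to $o(\eta^2)$. Equation (18) is then not accurate enough. Put $z=Kb-1$. Call a state *near-critical* if $|z|\le C_0\eta$ and $M\le C_0R^{-2}$, for a fixed large $C_0$. In such a state $M^2=o(\eta)$, and Eq. (14) gives $H=O(\eta)M$ and $\varepsilon=O(\eta)$. All limits $R\to\infty$ below are uniform over these states.

**Lemma 5.** *For each $\delta>0$ and large $R$, $S_x\le C_\delta e^{\delta|x|/R}P$. Moreover, $p=o(P)$, and $P_x(\tau)/P\to1$ uniformly for bounded $|x|/R$.*

*Proof.* Apply the central limit theorem to long blocks of steps of the walk $J$, and then take $r$ close to 1. This shows that $w$ gives mass at least $e^{-\delta|x|/R}/C_\delta$ to the ball of radius $R$ around $x$.

Equation (16) gives $p\le CP$ and $S_x\le C(F*S)_x+CP$. Since $F_{x+x'}\le e^{|x'|_1/R}F_x$, the function $F*S$ changes by a bounded factor across that ball. The growth bound now follows from Lemma 4. Iterating the first inequality of Eq. (17) then gives $\Delta_x\le C_\delta\eta\,e^{\delta|x|/R}P$.

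Iterating the time average of Eq. (16) $n$ times gives $(1+o(1))P\ge(n-o(1))p$ for every fixed $n$. Hence $p=o(P)$. Thus $f_x=\bar P_x/P$ satisfies $f=F*f+o(1)e^{\delta|x|/R}$.

On the scale $R$, the functions $F*f$ are locally bounded and equicontinuous. Every limit is a nonnegative solution of $f=F_\infty*f$ on $\mathbb R^3$ with $f(0)=1$, where $F_\infty$ is a positive symmetric probability density. By the Choquet–Deny theorem [16], such a solution is a mixture of exponentials $e^{k\cdot\xi}$ with $\int e^{k\cdot\xi}F_\infty=1$. Symmetry forces $k=0$, so $f=1$. ∎

A *local polynomial* is a superposition of products $h_{x_1}(\tau_1)\cdots h_{x_{2k}}(\tau_{2k})$. Its coefficients are independent of $H$ and smooth in $K$, and they have bounded total variation after multiplication by $e^{\delta\sum|x_i|/R}$ for some $\delta>0$. Lemma 5 allows the estimates of Lemma 3 to be summed over such coefficients, with $Q$ replaced by $P$.

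**Lemma 6.** *A local polynomial $X$ of degree $2k$ satisfies $\mathcal L[X]=\eta^{k-1}(c_X+o(1))P$, where $c_X$ is bounded and independent of $K$ and $H$.*

*Proof.* The case $k=1$ is Lemma 5. For $k\ge2$, let $\mathcal T=KJ*D*$ and $\Pi=\prod_iu_i$, with $u_i=h_{x_i}(\tau_i)$. The leading terms of Eq. (15) give

$$\mathcal L[h_x(\tau)\Pi]=\mathcal L[(\mathcal Th)_x(\tau)\Pi]+\sum_i\gamma_i\,\mathcal L[\Pi/u_i]+o(\eta^{k-1}P), \tag{19}$$

where $\gamma_i=K^2(J*J)_{x-x_i}D(\tau-\tau_i)=O(\eta)$. The term $H\sigma_g$ in $h_x$ is negligible by Lemma 1, because $p=o(P)$ and $H\langle h\rangle=o(\eta)$.

Apply Eq. (19) $n$ times to each of three factors. The *contractions*, meaning the terms containing $\gamma_i$, have lower degree and are covered by induction. In their coefficients we may set $K=1/b$.

The remaining product contains three factors $\mathcal T^nh$. In each term of Eq. (13), at least one of them lies in the undifferentiated average. Coefficient by coefficient, $\mathcal T^nh\le CJ^{*n}*\bar h$. Equations (9) and (12) and the case $k=1$ therefore bound this remainder by $C(\vartheta_n^{1/2}+o(1))\eta^{k-1}P$, with $C$ independent of $n$. Now let $n$ tend to infinity sufficiently slowly with $R$. ∎

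*Proof of Theorem 2.* Put $B=(H\partial_H+1)M$. We write $X\simeq X'$ if

$$X-X'=\big(\alpha+o(\eta^2)\big)A+o(1)B,$$

where $\alpha$ is independent of $H$, and both $\alpha$ and $\partial_K\alpha$ are $O(\eta)$. Since $A=bP(1+O(\eta))$, Lemma 6 shows that every local term of weight at least 3 is $\simeq0$.

Write $h=\bar h+\tilde h$. We claim that the following also give $\mathcal L\simeq0$:

(i) $\eta$ times a quadratic polynomial in the fields of one cell;

(ii) a quadratic or quartic polynomial in the fields of one cell that contains a factor $\tilde h$.

To see this, apply Eq. (15) to a factor $\tilde h$. The ghost term cancels. On coefficients with zero time average, $\mathcal T$ reduces the total variation by the factor $q<1$, so the term containing $\mathcal T$ can be eliminated by a geometric series. The polynomial is thereby replaced by its contractions plus local terms of higher weight.

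For a quadratic polynomial the contraction is constant, so only terms of weight at least 2 survive. Those of weight 2 are of type (i), or are products of three fields from one cell with a factor $\tilde h$. For the latter, and for the quartic polynomials in (ii), one more application leaves terms of type (i) and terms of weight at least 3. Thus (ii) reduces to (i).

By translation invariance, a single-cell quadratic is a multiple of $\bar h^2$ plus a quadratic in $\tilde h$. The second part has just been seen to start at weight 2. The expansion of $A$ then shows that $b\mathcal L[\bar h^2]-A$ also starts at weight 2. Multiplication by $\eta$ proves (i).

Put $V=\mathcal L[\bar h_0^2]$ and $U=\kappa\mathcal L[\bar h_0^4]/6$. Expanding $W$ through sixth order and using the claim, we find $A\simeq bV+U$ and $\partial_yM\simeq\frac12b'V+(\kappa'/4\kappa)U$. Hence

$$\partial_yM\simeq\frac{b'}{2b}A+\frac{g'}{4g}U. \tag{20}$$

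The term $U$ can be cancelled by changing the range. Equation (1) gives $\partial_cF=(F*F-F)/(1-c)$. For $x\ne0$, it follows that

$$(1-c)\,\partial_cJ_x=(1-F_0)\big[(J*J)_x-\big(1-(J*J)_0\big)J_x\big].$$

The two quadratic expressions that result are evaluated with

$$K^2\mathcal L\Big[\int s_0(J*J*s)_0\Big]=\mathcal L\Big[\int h_0^2\Big]-2KB-2H,\qquad K\mathcal L\Big[\int s_0(J*s)_0\Big]=A-B.$$

Here $\mathcal L[\int h_0^2]\simeq V$ and $H=o(1)B$. The diagonal correction $O(\eta)\mathcal L[\int s_0^2]$ is $\simeq0$ by (i). Also $V/K\simeq(A-U)/(1+z)\simeq A-zA-U$. Therefore

$$2(1-c)\,\partial_cM\simeq V/K-A-B\simeq-(U+zA+B), \tag{21}$$

and the same right-hand side results after multiplication by $1-F_0=1+O(\eta)$.

Now let $y$ run from $y_c$ to $y_I$, with $1-c=[g(y_c)/g(y)]^{1/2}$. This path joins the frozen fluid to the Ising model of the theorem. Along it, $U$ cancels between Eqs. (20) and (21). With $A=2K\partial_KM+B$, we obtain

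$$\frac{dM}{dy}=\Big[\frac{b'}b-\frac{g'}{2g}z+2\alpha+o(\eta^2)\Big]K\partial_KM+\Big[\frac{b'}{2b}-\frac{g'}{4g}+o(1)\Big]B. \tag{22}$$

Both $\partial_KM$ and $B$ are nonnegative. Consequently, with suitable choices of the signs, $\lambda M$ is monotone in either desired direction along curves on which $H\propto\lambda$ and

$$\frac{d\ln(1+z)}{dy}=\frac{g'}{2g}z-2\alpha\pm o(\eta^2),\qquad\frac{d\ln\lambda}{dy}=\frac{g'}{4g}-\frac{b'}{2b}\pm o(1).$$

Let $\Phi$ map the initial value of $z$ to its final value under the first equation without the error term. Along the curve, $z$ remains $O(\eta)$. Since $\partial_K\alpha=O(\eta)$, we have $\Phi'=m^2+O(\eta)$. The final value of $\lambda$ is $m\sqrt{b(y_c)}\,(1+o(1))$.

Start at either end, from a state with $z=O(\eta)$ and $M=O(R^{-2})$, and follow the curve on which $\lambda M$ decreases. The state then remains near-critical, so Eq. (22) applies throughout. This yields

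$$\lambda_-M_I\big(\Phi(z)-o(\eta^2),\lambda_-H\big)\le M_{\rm fr}(z,H)\le\lambda_+M_I\big(\Phi(z)+o(\eta^2),\lambda_+H\big),$$

where each inequality holds if its larger side is $O(R^{-2})$.

By Eq. (14), both critical values of $z$ are $O(\eta)$. Letting $H\downarrow0$ on the one-phase side of each model shows that $\Phi$ maps one critical value to the other, up to $o(\eta^2)$. Thus the frozen reduced temperature $t$ corresponds to $m^2t+o(\eta^2)$ when $t=O(\eta^2)$. Combining this with Eq. (4) proves Eq. (6). Above the critical temperatures the proviso holds for small $H$, and multiplication by $K/H$ gives Eq. (7). ∎

We can now identify the widening. Within the crossover region the quantum effects only change scales, so any departure from the classical curve must be a correction that vanishes with $t$. In model A,

$$t^*=\frac{\tanh y_c}{\tanh[y_c/(1+t)]}-1=\theta t\,(1+\zeta t+\cdots),\qquad\theta=\frac{2y_c}{\sinh2y_c},\quad\zeta=y_c\coth y_c-1 .$$

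The function $t^*$ is strictly convex, since its second derivative is a positive multiple of $y\coth y-1$. Equations (11) and (14) give $1/t\le\chi_{\rm fr}(t)\le(1+C\eta)/(t-C\eta)$ for $t>C\eta$. With Theorem 1, for $C\eta\le t\le t_1$,

$$\frac{\chi(t)}{\chi_{\rm fr}(\theta t)}=\frac{\theta t}{t^*}\,\big[1+O(\eta/t)\big]. \tag{23}$$

The factor $\theta t/t^*$ is below 1. A curve matched near $T_c$ therefore lies above the actual compressibility at higher temperatures, which is the depression proposed in Ref. [1].

For the two-phase region we take the van der Waals limit [17], with $R\to\infty$ first and $H\downarrow0$ afterwards. At fixed $H>0$, the truncated correlations are nonnegative and sum to at most $1/H$. The average of $h$ over a time interval of length $u$ thus has variance $O(\eta/uH)$. It differs from $h(\tau)$ by $O(u)$ in mean square, because $\langle s(\tau)s(\tau')\rangle\ge D(\tau-\tau')$ and $D(0)-D(u)=O(u)$. Hence $M=W'(KM+H)$ in the limit, and $\partial_HM$ converges by concavity.

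Write $W'(h)=bh\,\varphi(h^2)$. At coexistence, $\varphi=1+t^*$. The compressibility of either phase, now defined as $K\partial_HM$, is

$$\chi=-\frac{\varphi}{2h^2\varphi'}-1=\frac{\Psi(t^*,y)}{2|t^*|}.$$

Since $\varphi'(0)=\kappa/6b\ne0$, the function $\Psi$ is smooth and $\Psi(0,y)=1$. The frozen fluid at $\theta t$ has $\Psi(\theta t,y_c)$ instead, which differs by $O(t^2)$. The ratio in Eq. (23) is therefore $1-\zeta t+O(t^2)$ on both sides of $T_c$. Below $T_c$ the compressibility is enhanced, as anticipated in Ref. [1], and the effect has the same leading magnitude as above $T_c$.

A numerical illustration is possible, although it lies outside the theorems because helium has short-range forces. In model A, Eq. (18) implies $\theta=(1-d\ln T_c/d\ln\Omega)^{-1}+O(\eta)$. Suppose that $\Omega$ is identified with a multiple of the inverse atomic mass. The critical temperatures 3.317 K and 5.195 K of the two isotopes [3] then give $\theta\approx0.39$, $y_c\approx1.3$ and $\zeta\approx0.5$.

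For equal reduced ranges, Eq. (8) gives $G_{\rm He}/G_{\rm Xe}\approx1.7$. The first Wegner amplitudes, which scale as $G^{-1/2}$, should then have a ratio near $0.76$. The values collected in Ref. [6] give $0.90/1.17\approx0.77$ for the coexistence curve. For the compressibility they give $0.98/1.29\approx0.76$ with the newer $^3$He data, but $1.5/1.29$ with the older data, so the close agreement may be partly accidental. The depression (23) amounts to about 0.25% at $t=0.005$, 5% at $t=0.1$ and 24% at $t=1$. If the model is a guide, it can account for a deviation at large $t$, but not for an onset at $t\approx0.005$.

Finally, we return to the Ginzburg numbers. The fits of Ref. [1] give $G^+/G^-\approx0.26$ for Xe and $0.036$ for $^3$He, where $G^+$ comes from the compressibility and $G^-$ from the coexistence curve. By Theorem 2, quantum fluctuations in our models multiply both numbers by the same factor, so they cannot produce such a difference. This favors the alternative fit mentioned in Ref. [1], with the larger amplitude $\Gamma^+\approx0.15$ and a larger $G^+$, which is also the one supported by the later measurements [4,6].

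---

[1] E. Luijten and H. Meyer, Phys. Rev. E **62**, 3257 (2000).

[2] E. Luijten and K. Binder, Phys. Rev. E **58**, R4060 (1998); **59**, 7254(E) (1999).

[3] M. H. Müser and E. Luijten, J. Chem. Phys. **116**, 1621 (2002).

[4] I. Hahn, F. Zhong, M. Barmatz, R. Haussmann, and J. Rudnick, Phys. Rev. E **63**, 055104(R) (2001); F. Zhong, M. Barmatz, and I. Hahn, Phys. Rev. E **67**, 021106 (2003).

[5] Y. Garrabos, Phys. Rev. E **73**, 056110 (2006).

[6] H. Meyer, arXiv:cond-mat/0105333, Table 1.

[7] A. Pelissetto, P. Rossi, and E. Vicari, Nucl. Phys. B **554**, 552 (1999).

[8] P. Grazieschi, K. Matetski, and H. Weber, arXiv:2303.10242.

[9] J. E. Björnberg and G. R. Grimmett, arXiv:0901.0328; J. E. Björnberg, arXiv:1205.3385; Y. Kamijima and A. Sakai, arXiv:2501.06592.

[10] M. Aizenman and G. Grimmett, J. Stat. Phys. **63**, 817 (1991).

[11] R. B. Griffiths, J. Math. Phys. **8**, 478 (1967); **10**, 1559 (1969); D. G. Kelly and S. Sherman, J. Math. Phys. **9**, 466 (1968); R. B. Griffiths, C. A. Hurst, and S. Sherman, J. Math. Phys. **11**, 790 (1970).

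[12] C. M. Newman, Z. Wahrscheinlichkeitstheorie verw. Geb. **33**, 75 (1975).

[13] M. Aizenman, Commun. Math. Phys. **86**, 1 (1982); M. Aizenman, D. J. Barsky, and R. Fernández, J. Stat. Phys. **47**, 343 (1987).

[14] J. Fröhlich, R. Israel, E. H. Lieb, and B. Simon, Commun. Math. Phys. **62**, 1 (1978); M. Biskup, L. Chayes, and N. Crawford, J. Stat. Phys. **122**, 1139 (2006).

[15] F. Camia, J. Jiang, and C. M. Newman, arXiv:2207.12247; erratum, arXiv:2611.09151.

[16] G. Choquet and J. Deny, C. R. Acad. Sci. Paris **250**, 799 (1960); J. Deny, Séminaire Brelot–Choquet–Deny **4**, exposé 5 (1959–60).

[17] J. L. Lebowitz and O. Penrose, J. Math. Phys. **7**, 98 (1966); E. H. Lieb, J. Math. Phys. **7**, 1016 (1966).
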